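# Optimal orders in the Hiai–Sano theorems on Loewner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiai and Sano showed that, under boundary conditions, a $C^1$ function $f$ on $(0,\infty)$ is $n$-convex if its Loewner matrices of size $4n+1$ are conditionally negative definite, or if those of $tf(t)$ of size $2n+1$ are conditionally positive definite. They asked for the smallest sizes that suffice. We prove that the answer is $n+1$ in both cases, and that the converse implications hold with no loss of order. Rational examples show that no further implications hold among these conditions. We also extend the theorem to arbitrary intervals, prove the optimal analogue for matrix monotone functions, and sharpen "$2n$-monotone implies $n$-concave" to the optimal "$(n+1)$-monotone implies $n$-concave".

## 1. Introduction

All functions are real and continuous. A function $f$ on an interval $I$ is *$n$-monotone* if $A\le B$ implies $f(A)\le f(B)$ for Hermitian $n\times n$ matrices with spectra in $I$. It is *$n$-convex* if $A\mapsto f(A)$ is convex on these matrices, and *$n$-concave* if $-f$ is $n$-convex.

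For $f\in C^1(I)$, the *Loewner matrix* is
$$L_f(t_1,\dots,t_n)=\left[\frac{f(t_i)-f(t_j)}{t_i-t_j}\right]_{i,j=1}^n,$$
with entry $f'(t_i)$ when $t_i=t_j$. A real symmetric matrix $L$ is *conditionally positive definite* (c.p.d.) if $\xi^TL\xi\ge0$ whenever $\sum_i\xi_i=0$.

We write $f\in Q_n$ if all $n\times n$ Loewner matrices of $f$ are c.p.d. Thus $-f\in Q_n$ means that they are conditionally negative definite. Every $C^1$ function lies in $Q_1$. We abbreviate $t\mapsto tf(t)$ to $tf$, and similarly for other factors.

### 1.1. Previously known results

For $f\in C^1(0,\infty)$ consider the following conditions.

- $(\mathrm a)_n$: $f$ is $n$-convex.
- $(\mathrm b)_n$: $-f\in Q_n$ and $\liminf_{t\to\infty}f(t)/t>-\infty$.
- $(\mathrm c)_n$: $tf\in Q_n$ and $\limsup_{t\downarrow0}tf(t)\ge0$.

Refining results of Bhatia and Sano [1] and Uchiyama [13] on operator convexity, Hiai and Sano [9, Theorem 2.1] proved
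$$(\mathrm a)_{2n+1}\Rightarrow(\mathrm b)_n,\qquad(\mathrm b)_{4n+1}\Rightarrow(\mathrm a)_n,\qquad(\mathrm a)_{n+1}\Rightarrow(\mathrm c)_n,\qquad(\mathrm c)_{2n+1}\Rightarrow(\mathrm a)_n .$$
They posed the problem of finding the least $m=\nu(n)$ with $(\mathrm b)_m\Rightarrow(\mathrm a)_n$, and the least $m=\pi(n)$ with $(\mathrm c)_m\Rightarrow(\mathrm a)_n$. They showed $\nu(1)=\pi(1)=2$, and left the case $n=2$ at $3\le\nu(2)\le9$ and $3\le\pi(2)\le5$.

Osaka and Tomiyama [12] later deduced $n$-convexity on $[0,\beta)$ from $f\in Q_{n+1}$, under the additional matrix hypothesis that $(f(t)-f(0))/t$ is $n$-monotone.

Heinävaara characterized $n$-convexity by Hankel matrices [7] and by higher divided differences [8]. He also showed in [7] that $(f(t)-f(c))/(t-c)$ is $n$-monotone when $f$ is $n$-convex. Inserted into the proof in [9], this last fact gives $(\mathrm a)_n\Rightarrow(\mathrm c)_n$ and $(\mathrm a)_{2n}\Rightarrow(\mathrm b)_n$. We know of no earlier improvement of the bounds $\nu(n)\le4n+1$ and $\pi(n)\le2n+1$ for $n\ge2$.

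### 1.2. New results

**Theorem 1.** *For $f\in C^1(0,\infty)$ and every $n\ge1$,*
$$(\mathrm b)_{n+1}\Rightarrow(\mathrm a)_n\Rightarrow(\mathrm b)_n,\qquad(\mathrm c)_{n+1}\Rightarrow(\mathrm a)_n\Rightarrow(\mathrm c)_n. \tag{1}$$
*In the first implication the growth condition may be weakened to $\limsup_{t\to\infty}f(t)/t^2\ge0$.*

*The list (1) is complete: every assignment of truth values to the conditions $(\mathrm a)_n,(\mathrm b)_n,(\mathrm c)_n$, $n\ge1$, that respects (1) is realized by a rational function. In particular,*
$$\nu(n)=\pi(n)=n+1\qquad\text{for all }n\ge1.$$

The constant $0$ in the weakened growth condition cannot be lowered. Indeed, $f(t)=-\varepsilon t^2$ satisfies $-f\in Q_n$ for all $n$ and is not convex.

The next theorem holds on any interval, and needs no boundary condition when $c$ is an interior point.

**Theorem 2.** *Let $I$ be an open interval, $c$ a real number in its closure, $f\in C^1(I)$ and $n\ge1$.*

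1. *If $f$ is $n$-convex, then $(t-c)f\in Q_n$.*
2. *If $(t-c)f\in Q_{n+1}$ and $\limsup_{t\to c}|t-c|f(t)\ge0$, then $f$ is $n$-convex. The second hypothesis is automatic when $c\in I$.*

*For every bounded $I$ and every such $c$, one cannot replace $Q_n$ by $Q_{n+1}$ in part 1, or $Q_{n+1}$ by $Q_n$ in part 2, even for polynomials $f$.*

For monotonicity on $(0,\infty)$, Hiai and Sano considered four conditions.

- $(\mathrm a')_n$: $f$ is $n$-monotone.
- $(\mathrm b')_n$: $f\in Q_n$, $\ \limsup_{t\to\infty}f(t)/t<\infty$, and $\limsup_{t\to\infty}f(t)>-\infty$.
- $(\mathrm c')_n$: $-tf\in Q_n$, $\ \liminf_{t\downarrow0}tf(t)\le0$, and $\limsup_{t\to\infty}f(t)>-\infty$.
- $(\mathrm d')_n$: $t^2f\in Q_n$, $\ \liminf_{t\downarrow0}tf(t)\le0$, and $\limsup_{t\downarrow0}t^2f(t)\ge0$.

They proved [9, Theorem 2.6] that $(\mathrm a')_n$ implies $(\mathrm b')_n$ and $(\mathrm d')_n$ for $n\ge2$, and that
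$$(\mathrm b')_{4n+1}\Rightarrow(\mathrm a')_n,\quad(\mathrm a')_{2n+2}\Rightarrow(\mathrm c')_n,\quad(\mathrm c')_{2n+1}\Rightarrow(\mathrm a')_n\text{ and }(\mathrm d')_n,\quad(\mathrm d')_{2n+1}\Rightarrow(\mathrm c')_n .$$
For $n\ge2$, the optimal index on the left is $n+1$ in every case.

**Theorem 3.** *Let $f\in C^1(0,\infty)$.*

1. *For $n\ge1$, each of $(\mathrm a')_{n+1},(\mathrm b')_{n+1},(\mathrm c')_{n+1},(\mathrm d')_{n+1}$ implies both $(\mathrm a')_n$ and $(\mathrm c')_n$.*
2. *(Hiai–Sano.) For $n\ge2$, $(\mathrm a')_n$ implies $(\mathrm b')_n$ and $(\mathrm d')_n$.*

*Every assignment of truth values to the conditions of orders $n\ge2$ that respects these implications is realized by a bounded rational function.*

The finite-interval conditions $(\alpha)_n,\dots,(\delta)_n$ of [9, Theorem 4.1] are shown there to be equivalent to $(\mathrm a')_n,\dots,(\mathrm d')_n$ after a change of variable. So Theorem 3 gives the optimal form of that theorem too.

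The losses in [9] come from three classical implications that double the matrix size. The statements below were known with $2n$ in place of $n+1$. See Mathias [10] and Hansen [3] for part 1, [9, Lemma 1.2] for part 2, and [5, 11] for part 3.

**Theorem 4.** *Let $n\ge1$ and $0<\beta\le\infty$.*

1. *An $(n+1)$-monotone function on $(0,\infty)$ is $n$-concave.*
2. *If $f>0$ is $(n+1)$-monotone on $(0,\infty)$, then $t/f(t)$ is $n$-monotone.*
3. *If $f$ is continuous on $[0,\beta)$ and $f(t)/t$ is $(n+1)$-monotone on $(0,\beta)$, then $f$ is $n$-convex.*

*In none of these can $n+1$ be replaced by $n$.*

Our starting point is Heinävaara's idea [8] of testing divided differences of $fq^2$ for polynomials $q$. We place all the conditions above in one family of cones and move between the cones by adding or removing a single node. This avoids any doubling of the matrix size. The counterexamples all come from one perturbation lemma.

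## 2. A family of cones

Let $I$ be an open interval. For distinct $x_0,\dots,x_N\in I$, the divided difference of $g$ is
$$[x_0,\dots,x_N]g=\sum_{i=0}^N\frac{g(x_i)}{\omega'(x_i)},\qquad\omega(t)=\prod_{i=0}^N(t-x_i). \tag{2}$$
Call $g$ *$N$-tone* if all these numbers are nonnegative.

If $g\in C^N(I)$, the divided difference extends continuously to repeated nodes and equals $g^{(N)}(\eta)/N!$ for some $\eta$ in the convex hull of the nodes. Hence such a $g$ is $N$-tone if and only if $g^{(N)}\ge0$.

**Definition.** For $k,n\ge1$, let $T(k,n)=T(k,n;I)$ be the set of continuous $f$ on $I$ such that $fq^2$ is $(2n+k-2)$-tone for every real polynomial $q$ of degree at most $n-1$.

Put $N=2n+k-2$. For $f\in C^N(I)$ define
$$H_{k,n}(f;t)=\left[\frac{f^{(i+j+k)}(t)}{(i+j+k)!}\right]_{i,j=0}^{n-1}.$$
If $q(x)=\sum_{i=0}^{n-1}\xi_i(x-t)^{n-1-i}$, the product rule gives $(fq^2)^{(N)}(t)/N!=\xi^TH_{k,n}(f;t)\xi$. Therefore, for $f\in C^N(I)$,
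$$f\in T(k,n)\iff H_{k,n}(f;t)\ge0\ \text{ for all }t\in I. \tag{3}$$

We use the following published result. The monotone case is due to Dobsch and Donoghue [2]. In the convex case, necessity is due to Hansen and Tomiyama [6] and sufficiency to Heinävaara.

**Theorem A** ([7, Theorems 5 and 7]). *A smooth function $f$ on an open interval is $n$-monotone if and only if $H_{1,n}(f;t)\ge0$ for all $t$. It is $n$-convex if and only if $H_{2,n}(f;t)\ge0$ for all $t$.*

**Proposition 5.** *Let $f$ be continuous on $I$ and $n\ge1$.*

1. *$f$ is $n$-monotone if and only if $f\in T(1,n)$.*
2. *$f$ is $n$-convex if and only if $f\in T(2,n)$.*
3. *If $f\in C^1(I)$, then $f\in Q_{n+1}$ if and only if $f\in T(3,n)$.*

Parts 1 and 2 are due to Heinävaara [8]. Part 3 adapts his treatment of Loewner matrices; compare also [2, Chapter XV].

*Proof.* Each property is a family of inequalities linear in $f$, and is preserved when the function and the interval are translated together. It therefore passes from $f$ to its convolutions with nonnegative mollifiers, on slightly smaller intervals. It also passes back to $f$ in the limit, since the convolutions converge locally uniformly, and locally in $C^1$ if $f\in C^1$.

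We may thus assume that $f$ is smooth. Parts 1 and 2 then follow from (3) and Theorem A.

For part 3, by continuity it suffices to consider distinct points $t_0,\dots,t_n$. Put $p(t)=\prod_{i=0}^n(t-t_i)$. The relation
$$\frac{q(t)}{p(t)}=\sum_{i=0}^n\frac{\xi_i}{t-t_i}$$
is a bijection between real vectors $\xi$ with $\sum\xi_i=0$ and real polynomials $q$ of degree at most $n-1$. Under it,
$$\xi^TL_f(t_0,\dots,t_n)\,\xi=[t_0,t_0,\dots,t_n,t_n](fq^2). \tag{4}$$
Indeed, if $f$ is a polynomial, both sides equal the sum of the residues of $fq^2/p^2$ at the points $t_i$. Both sides depend only on the values $f(t_i)$ and $f'(t_i)$, so the general case follows by Hermite interpolation.

For fixed $q$, the right side of (4) is nonnegative for all distinct nodes if and only if $(fq^2)^{(2n+1)}\ge0$ on $I$. One direction follows from the mean value formula, and the other by letting the nodes coalesce. This proves part 3. ∎

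## 3. Adding and removing a node

If $c\in I$ differs from $x_0,\dots,x_N$, then (2) gives
$$[x_0,\dots,x_N,c]\big((t-c)g\big)=[x_0,\dots,x_N]g. \tag{5}$$

**Lemma 6.** *Let $f\in T(k,n+1;I)$. Then $(t-c)f\in T(k+1,n;I)$ for every real $c$ in the closure of $I$. If $\sup I=\infty$, then also $-f\in T(k+1,n;I)$.*

*Proof.* Put $N=2n+k-1$. Fix distinct $x_0,\dots,x_N\in I$ and a real polynomial $q$ with $\deg q\le n-1$. For $c\in I$ different from the nodes, apply the hypothesis with the polynomial $(t-c)q$. By (5),
$$0\le[x_0,\dots,x_N,c]\big((t-c)^2fq^2\big)=[x_0,\dots,x_N]\big((t-c)fq^2\big).$$
The right side is an affine function of $c$, so it is nonnegative on the whole closure of $I$. If $\sup I=\infty$, divide by $c$ and let $c\to\infty$ to get $[x_0,\dots,x_N](-fq^2)\ge0$. ∎

**Lemma 7.** *Let $f$ be continuous on $I$ and let $c$ be real. Each of the following implies $f\in T(k,n;I)$.*

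- (i) *$c\in I$ and $(t-c)f\in T(k+1,n)$.*
- (ii) *$c=\inf I$, $\ (t-c)f\in T(k+1,n)$, and $\limsup_{t\downarrow c}(-1)^k(t-c)f(t)\ge0$.*
- (iii) *$c=\sup I$, $\ (t-c)f\in T(k+1,n)$, and $\limsup_{t\uparrow c}(c-t)f(t)\ge0$.*
- (iv) *$\sup I=\infty$, $\ -f\in T(k+1,n)$, and $\limsup_{t\to\infty}f(t)/t^k\ge0$.*

*Proof.* Put $N=2n+k-2$. Fix distinct $x_0,\dots,x_N\in I$ and a real polynomial $q$ with $\deg q\le n-1$. Set $g=fq^2$ and $\Delta=[x_0,\dots,x_N]g$, and let $\omega$ be as in (2). We must show that $\Delta\ge0$.

In case (i), this follows from (5) if $c$ is not a node, and then in general by continuity.

In cases (ii) and (iii), we have $[x_0,\dots,x_N,s]((t-c)g)\ge0$ for every further node $s$. By (2), this says
$$\sum_{i=0}^N\frac{x_i-c}{x_i-s}\,\frac{g(x_i)}{\omega'(x_i)}\ \ge\ (c-s)f(s)\,\frac{q(s)^2}{\omega(s)}. \tag{6}$$
As $s\to c$, the left side tends to $\Delta$, and $q(s)^2/|\omega(s)|$ stays nonnegative and bounded. For $s$ near $c$, the sign of $\omega(s)$ is $(-1)^{N+1}=(-1)^{k+1}$ in case (ii), and positive in case (iii). In either case the boundary hypothesis shows that the right side of (6) has nonnegative upper limit. Hence $\Delta\ge0$.

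In case (iv), for large $s$ the inequality $s\,[x_0,\dots,x_N,s]g\le0$ says
$$\sum_{i=0}^N\frac{s}{s-x_i}\,\frac{g(x_i)}{\omega'(x_i)}\ \ge\ \frac{f(s)}{s^k}\cdot\frac{s^{k+1}q(s)^2}{\omega(s)}.$$
The left side tends to $\Delta$ as $s\to\infty$. The last factor is nonnegative and bounded for large $s$, because its numerator has degree at most $2n+k-1=\deg\omega$. So the right side has nonnegative upper limit, and $\Delta\ge0$. ∎

## 4. Proofs of the implications

We use Proposition 5 throughout.

**Theorem 2.** Part 1 is trivial for $n=1$. For $n\ge2$, Lemma 6 shows that $f\in T(2,n)$ implies $(t-c)f\in T(3,n-1)$, that is, $(t-c)f\in Q_n$.

In part 2 we have $(t-c)f\in T(3,n)$. Lemma 7(i)–(iii) with $k=2$ gives $f\in T(2,n)$.

**Theorem 1.** Assume $(\mathrm a)_n$. Then $f$ is convex, so it has an affine minorant. This gives the boundary conditions in $(\mathrm b)_n$ and $(\mathrm c)_n$, and settles the case $n=1$. For $n\ge2$, Lemma 6 shows that $-f$ and $tf$ lie in $T(3,n-1)$, hence in $Q_n$.

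The implication $(\mathrm c)_{n+1}\Rightarrow(\mathrm a)_n$ is part 2 of Theorem 2 with $c=0$.

Finally, $(\mathrm b)_{n+1}$ gives $-f\in T(3,n)$ and $\limsup_{t\to\infty}f(t)/t^2\ge0$. By Lemma 7(iv), these two facts imply $f\in T(2,n)$.

**Theorem 3.** A nondecreasing $f$ satisfies
$$\liminf_{t\downarrow0}tf(t)\le0,\qquad\limsup_{t\to\infty}f(t)>-\infty. \tag{7}$$

We include a short proof of part 2. Let $f\in T(1,n)$ with $n\ge2$. Testing with $q$ and with $tq$, where $\deg q\le n-2$, shows that $f$ and $t^2f$ lie in $T(3,n-1)$, hence in $Q_n$. By Lemma 6, $-f$ and $tf$ lie in $T(2,n-1)$, so they are convex and have affine minorants. Together with (7), this gives all the boundary conditions.

By part 2, $(\mathrm a')_{n+1}$ implies $(\mathrm b')_{n+1}$. So there are two cases to treat in part 1.

Suppose $(\mathrm b')_{n+1}$ or $(\mathrm c')_{n+1}$ holds. Then $-f$ satisfies $(\mathrm b)_{n+1}$ or $(\mathrm c)_{n+1}$, respectively. By (1), $-f\in T(2,n)$ and $-tf\in Q_n$. Since $\limsup_{t\to\infty}f(t)>-\infty$, we have $\limsup_{t\to\infty}f(t)/t\ge0$. Lemma 7(iv) with $k=1$ gives $f\in T(1,n)$.

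Suppose $(\mathrm d')_{n+1}$ holds. Then $tf$ satisfies $(\mathrm c)_{n+1}$. By (1), $tf\in T(2,n)$ and $-tf\in Q_n$. Since $\liminf_{t\downarrow0}tf(t)\le0$, Lemma 7(ii) with $k=1$ gives $f\in T(1,n)$.

In both cases $(\mathrm a')_n$ holds, and by (7) so does $(\mathrm c')_n$.

**Theorem 4.** If $f\in T(1,n+1)$ on $(0,\infty)$, then $-f\in T(2,n)$ by Lemma 6. This is part 1.

If also $f>0$, then Lemma 7(ii) with $k=1$ and $c=0$ applies to $h=-f/t$, so $h$ is $n$-monotone. Since $-1/x$ is operator monotone on $(-\infty,0)$, the function $t/f=-1/h$ is $n$-monotone. This is part 2.

For part 3, apply Lemma 6 to $f/t$ with $k=1$ and $c=0$. Thus $f$ is $n$-convex on $(0,\beta)$, and on $[0,\beta)$ by continuity.

*Remark.* Lemma 7(ii) shows that $f/t$ is $n$-monotone whenever $f$ is $n$-convex on $[0,\beta)$ with $f(0)\le0$. This also follows from [7]. The arXiv version of [12] proposes the counterexample $f=t+t^2/2+t^3/3-\log(1+t)$ for $n=2$, based on a negative numerical value of $\det H_{1,2}(f/t;10^{-9})$. However, $f/t=t+t^3/4+O(t^4)$, so that determinant is close to $1/4$.

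## 5. Sharpness and completeness

We construct polynomials on a bounded interval and move them to the half-line by a Möbius map. This general strategy was used in [4, 6] to separate the classes of order $n$ and $n+1$. Here we must also separate different conditions of the same order.

### 5.1. A perturbation lemma

Let $J$ be an open interval with $0\in J\subseteq(-1,1)$. A *test* is a triple $\tau=(w,k,n)$, where $k,n\ge1$ and $w$ is a real polynomial of degree at most $k$ that is positive on $[2,3]$. A function $g$ *passes* $\tau$ if $wg\in T(k,n;J)$.

The *level* of $\tau$ is $2n+k-2$, the highest order of derivative in (3). Its *threshold* is
$$\sigma(\tau)=\min\left\{\int_2^3w(s)\,s^{-k-1}p(1/s)^2\,ds:\ p\text{ real and monic of degree }n-1\right\}.$$
The minimum exists and is positive, because the integral is a positive definite quadratic form in the coefficients of $p$.

**Lemma 8.** *Let $N\ge1$, let $\mathcal F$ be a finite family of tests of level at most $N$, and let $\Theta$ be a compact interval containing $0$. There is a real polynomial $g$ with the following properties for every $\tau=(w,k,n)\in\mathcal F$.*

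1. *If $\tau$ has level less than $N$, then $g$ passes $\tau$.*
2. *If $\tau$ has level $N$ and $\sigma(\tau)+w(0)\theta>0$ for all $\theta\in\Theta$, then $g$ passes $\tau$.*
3. *If $\tau$ has level $N$ and $\sigma(\tau)+w(0)\theta<0$ for some $\theta\in\Theta$, then $g$ fails $\tau$.*

*Proof.* For $t\in[-1,1]$ put
$$F(t)=\int_2^3\frac{ds}{s-t},\qquad G_\tau(t)=H_{k,n}(wF;t).$$
The function $wF$ differs from $\int_2^3w(s)(s-t)^{-1}ds$ by a polynomial of degree less than $k$. Hence
$$\xi^TG_\tau(t)\xi=\int_2^3\frac{w(s)}{(s-t)^{k+1}}\Big(\sum_{i=0}^{n-1}\frac{\xi_i}{(s-t)^i}\Big)^2ds .$$
So $G_\tau$ is smooth and positive definite on the compact interval $[-1,1]$, and $\sigma(\tau)$ is the minimum of $\xi^TG_\tau(0)\xi$ subject to $\xi_{n-1}=1$.

Let $E$ be the $n\times n$ matrix with $1$ in the last diagonal position and $0$ elsewhere. It follows that $G_\tau(0)+\lambda E$ is positive definite if $\sigma(\tau)+\lambda>0$, and has a negative eigenvalue if $\sigma(\tau)+\lambda<0$.

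Choose a smooth function $\psi$ on $\mathbb R$, supported in $[-1,1]$, whose range is exactly $\Theta$. For $\varepsilon>0$ with $[-\varepsilon,\varepsilon]\subset J$, define $u_\varepsilon$ by
$$u_\varepsilon^{(N)}(t)=N!\,\psi(t/\varepsilon),\qquad u_\varepsilon^{(j)}(-1)=0\quad(0\le j<N).$$
For $j<N$ we have $u_\varepsilon^{(j)}=O(\varepsilon)$ uniformly on $[-1,1]$. Put $g_\varepsilon=F+u_\varepsilon$.

If $\tau$ has level less than $N$, then $H_{k,n}(wg_\varepsilon;t)=G_\tau(t)+O(\varepsilon)$ uniformly in $t$.

If $\tau$ has level $N$, then $u_\varepsilon^{(N)}$ occurs only in the last diagonal entry, where it contributes $w(t)\psi(t/\varepsilon)$. Thus, uniformly in $t$,
$$H_{k,n}(wg_\varepsilon;t)=\begin{cases}G_\tau(t)+O(\varepsilon),&\varepsilon\le|t|\le1,\\[2pt] G_\tau(0)+w(0)\psi(t/\varepsilon)E+O(\varepsilon),&|t|\le\varepsilon.\end{cases}$$

Fix $\varepsilon$ small enough for all the finitely many tests. By compactness, in cases 1 and 2 the matrix $H_{k,n}(wg_\varepsilon;t)$ is positive definite on all of $[-1,1]$. In case 3 it has a negative eigenvalue at some point of $J$.

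These properties persist under small perturbations in $C^N[-1,1]$, where polynomials are dense. Replace $g_\varepsilon$ by a sufficiently close polynomial $g$ and apply (3). ∎

Below, $M$ denotes a sufficiently large constant.

### 5.2. Sharpness in Theorem 2

After an increasing affine change of variable we may assume that $0\in I\subseteq(-1,1)$ and $c\ne0$. Take $J=I$ and $\Theta=[-M,M]$.

Lemma 8 with $N=2n+1$ gives a polynomial $g$ that passes $(1,2,n)$ and fails $(t-c,3,n)$. It is $n$-convex, but $(t-c)g\notin Q_{n+1}$.

With $N=2n$ we get a polynomial $g$ that fails $(1,2,n)$ and, if $n\ge2$, passes $(t-c,3,n-1)$. Then $(t-c)g\in Q_n$ and the boundary condition holds, but $g$ is not $n$-convex. ∎

### 5.3. Transfer to the half-line

From now on $J=(-1,1)$. The map $\phi(x)=(x-1)/(x+1)$ takes $(0,\infty)$ onto $J$ and satisfies
$$\phi(x)-1=\frac{-2}{x+1},\qquad\phi(x)+1=\frac{2x}{x+1},\qquad\phi(x)-\phi(y)=\frac{2(x-y)}{(x+1)(y+1)}. \tag{8}$$
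By (2) and the last identity,
$$[\phi(x_0),\dots,\phi(x_N)]h=2^{-N}\prod_{j=0}^N(x_j+1)\cdot[x_0,\dots,x_N]\big((x+1)^{N-1}\,h\circ\phi\big).$$
Also, $q\mapsto(x+1)^{n-1}q\circ\phi$ is a bijection of the polynomials of degree at most $n-1$. Taking $h=gq^2$ and $N=2n+k-2$, we obtain
$$g\in T(k,n;J)\iff(x+1)^{k-1}\,g\circ\phi\in T(k,n;(0,\infty)). \tag{9}$$

### 5.4. Completeness in Theorem 1

For a polynomial $g$, put $f(x)=(x+1)g(\phi(x))$. This rational function is bounded near $0$ and is $O(x)$ at infinity, so both boundary conditions hold. By (8) and (9), for $n\ge1$ each condition below holds exactly when $g$ passes the corresponding test.

| Condition on $f$ | Test for $g$ | Level | $w(0)$ |
|---|---|---|---|
| $(\mathrm a)_n$ | $(1,2,n)$ | $2n$ | $1$ |
| $(\mathrm b)_{n+1}$ | $(t-1,3,n)$ | $2n+1$ | $-1$ |
| $(\mathrm c)_{n+1}$ | $(t+1,3,n)$ | $2n+1$ | $1$ |

Arrange the conditions in layers:
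$$\{(\mathrm b)_1,(\mathrm c)_1\},\quad\{(\mathrm a)_1\},\quad\{(\mathrm b)_2,(\mathrm c)_2\},\quad\{(\mathrm a)_2\},\quad\dots$$
By (1), each condition implies all conditions in earlier layers. The assignment in which everything is true is realized by $f=0$. Any other assignment respecting (1) is determined by the first layer containing a false condition, together with its values on that layer. There are three cases.

- **The layer is $\{(\mathrm b)_1,(\mathrm c)_1\}$.** The functions $-t^2$, $-1/t$ and $-t^2-1/t$ realize the three possibilities.
- **The layer is $\{(\mathrm a)_n\}$.** Apply Lemma 8 with $N=2n$ and $\Theta=[-M,0]$ to the tests in the table of level at most $N$. All earlier conditions hold and $(\mathrm a)_n$ fails.
- **The layer is $\{(\mathrm b)_{n+1},(\mathrm c)_{n+1}\}$ with $n\ge1$.** Apply Lemma 8 with $N=2n+1$, so that all earlier conditions hold. In this layer, $\Theta=[0,M]$ makes only $(\mathrm b)_{n+1}$ fail, $\Theta=[-M,0]$ makes only $(\mathrm c)_{n+1}$ fail, and $\Theta=[-M,M]$ makes both fail.

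This proves completeness. The second case gives $\nu(n),\pi(n)>n$, and (1) gives $\nu(n),\pi(n)\le n+1$. ∎

### 5.5. Completeness in Theorem 3

For a polynomial $g$, put $f=g\circ\phi$. This rational function is bounded on $(0,\infty)$, so all the boundary conditions hold. By (8) and (9), for $n\ge2$ the conditions $(\mathrm a')_n,(\mathrm b')_n,(\mathrm c')_n,(\mathrm d')_n$ correspond respectively to the tests
$$A=(1,1,n),\quad B=((t-1)^2,3,n-1),\quad C=(t^2-1,3,n-1),\quad D=((t+1)^2,3,n-1).$$
All four have level $2n-1$. We have $w(0)=-1$ for $C$, and $w(0)=1$ for the other three.

The all-true assignment is again realized by $f=0$. Any other admissible assignment is determined by its values at the first order $n\ge2$ where a condition fails. At that order $C$ may pass or fail, and the set of tests passed among $A,B,D$ is one of
$$\{A,B,D\},\quad\{B,D\},\quad\{D\},\quad\varnothing,\quad\{B\}. \tag{10}$$

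We first compare thresholds. The substitution $y=1/s$ gives
$$\sigma(A)=\min_P\int_{1/3}^{1/2}P(y)^2\,dy,$$
$$\sigma(B)=\min_p\int_{1/3}^{1/2}(1-y)^2p(y)^2\,dy,\qquad\sigma(D)=\min_p\int_{1/3}^{1/2}(1+y)^2p(y)^2\,dy,$$
where $P$ and $p$ are monic of degrees $n-1$ and $n-2$. On $(1/3,1/2)$ we have $y^2<(1-y)^2<(1+y)^2$. Since the minima are attained and $P=yp$ is allowed,
$$0<\sigma(A)<\sigma(B)<\sigma(D).$$

Apply Lemma 8 with $N=2n-1$ and $\Theta=[-u,v]$ to these four tests and their analogues of orders $2,\dots,n-1$. The tests of lower order are all passed. Choosing $u$ in
$$(0,\sigma(A)),\qquad(\sigma(A),\sigma(B)),\qquad(\sigma(B),\sigma(D)),\qquad(\sigma(D),\infty)$$
gives the first four sets in (10), respectively. Independently, $v=0$ makes $g$ pass $C$, and $v>\sigma(C)$ makes it fail $C$.

For odd $N$, a function $h$ on $J$ is $N$-tone if and only if $-h(-t)$ is. So replacing $g(t)$ by $-g(-t)$ exchanges the outcomes of $B$ and $D$ and preserves those of $A$ and $C$, at every order. This turns $\{D\}$ into the remaining set $\{B\}$. ∎

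### 5.6. Sharpness in Theorem 4

Lemma 8 with $N=2n$ and $\Theta=[-M,M]$ gives a polynomial $g$ that passes $(1,1,n)$ and fails both $(t-1,2,n)$ and $(t+1,2,n)$. By (8) and (9), the bounded function $h=g\circ\phi$ is $n$-monotone on $(0,\infty)$, while neither $-h$ nor $xh$ is $n$-convex. This settles part 1, and part 3 for $\beta=\infty$.

For finite $\beta$, take $f(x)=x\,g(2x/\beta-1)$. Then $f(x)/x$ is $n$-monotone on $(0,\beta)$. But $f$ is not $n$-convex, because $g$ fails $(t+1,2,n)$.

For part 2 with $n=1$, take $f(t)=t^2$. For $n\ge2$, Theorem 3 gives a bounded $n$-monotone $f$ that fails $(\mathrm c')_n$, so $-tf\notin Q_n$. Adding a constant preserves both properties, so we may assume $f>0$. If $t/f$ were $n$-monotone, then so would be $-f/t$. Part 2 of Theorem 3 would then give $t^2(-f/t)=-tf\in Q_n$, a contradiction. ∎
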